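\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\lc}{lc}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}

\begin{document}

\title[An elementary proof of the Gromov--Winkelmann theorem]
{An elementary proof of the Gromov--Winkelmann theorem for flexible varieties}
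\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R20, 13N15}

\begin{abstract}
A quasi-affine variety is \emph{flexible} if the velocity vectors of its
$\G_a$-actions span the tangent space at each smooth point. Flenner, Kaliman and
Zaidenberg proved that this property survives the removal of a closed subscheme $Y$
of codimension at least $2$, and that actions fixing $Y$ pointwise suffice. We give
a short, self-contained proof of their theorem in its full generality. It consists
of a resultant, a comparison of degrees, and Noetherian induction on $Y$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero, and $X$
always denotes an irreducible quasi-affine variety of dimension $n\ge2$. The
$\G_a$-actions on $X$ generate a group of automorphisms, written $\SAut(X)$. One
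calls $X$ \emph{flexible} if the velocity vectors of these actions span $T_xX$ at
every point $x$ of the smooth locus $X_\reg$. Semisimple groups, non-degenerate
affine toric varieties and affine cones over flag varieties are examples; see
\cite{AKZ,AFKKZ}.

Our aim is a new proof of the following result of Flenner, Kaliman and Zaidenberg
\cite{FKZ}, and of its refinement for subgroups of $\SAut(X)$ stated in
Theorem~\ref{main}.

\begin{thm}\label{intro}
Let $X$ be flexible, and let $Y\subseteq X$ be a closed subscheme of codimension at
least $2$. Then $X\setminus Y$ is flexible. Moreover, the pointwise stabilizer of
$Y$ in $\SAut(X)$ is $m$-transitive on $X_\reg\setminus Y$ for every $m\ge1$.
\end{thm}

The case $X=\A^n$ goes back to Gromov \cite[p.~72]{Gr} and Winkelmann
\cite[\S2]{Wi}. There one can project $Y$ in a general linear direction and use
shears. The general case was asked for in \cite{AFKKZ}, where finite sets $Y$ were
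treated. The solution in \cite{FKZ} works on a smooth completion of $X$ carrying two
$\mathbb P^1$-fibrations, and follows the boundary of $Y$ through sequences of
blowups and contractions. It also uses the theorems of \cite{AFKKZ} on infinite
transitivity, transversality and interpolation of jets. The same technique underlies
the later results on projections of subvarieties in \cite[\S2]{KKT} and
\cite[Theorem~6.1]{Ka}; see \cite{Ar} for a survey of the subject. We know of no
other proof.

The argument below needs neither a completion of $X$ nor any result of \cite{AFKKZ}
or \cite{FKZ}. It does keep two ideas of \cite{FKZ}. The first is to look for an
invariant function which vanishes on $Y$ but not at a given point
\cite[Lemma~4.7]{FKZ}. The second is to compose flows of vector fields $P^k\p$, with
$\p P=0$, choosing the exponents $k$ large one after another
\cite[Propositions~3.11 and~4.11]{FKZ}. Our main observation is that the effect of
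such a composition can be read off from the leading coefficient of a single
polynomial, much as in Nagata's proof of Noether normalization \cite[\S14]{Na}. This
replaces Sections~2 and~3 of \cite{FKZ}, while an induction on $Y$ replaces the
transversality theorem.

Section~\ref{sec1} contains the precise statement and two standard lemmas.
Sections~\ref{sec2} and~\ref{sec3} supply one tool each, and the theorem is proved
in Section~\ref{sec4}.

Here is the plan of the proof. Fix $x\in X_\reg\setminus Y$. A function $F$
restricts to a polynomial on each orbit of a $\G_a$-action. Suppose that $F$
vanishes on $Y$, that its degree does not drop on the orbit of $x$, and that this
orbit misses $Y$. Then a resultant gives an invariant $f$ with $f|_Y=0$ and
$f(x)\ne0$ (Lemma~\ref{res}). Multiplying the vector field by $f$, we get an action
which fixes $Y$ and moves $x$. The condition on the degree can be met for any
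$F\neq0$ (Proposition~\ref{key}). To make the orbit miss $Y$, we take an auxiliary
$\G_a$-action which fixes $x$ and does not preserve $Y$, and we choose $F$ among its
invariants. The largest subset $Z$ of $Y$ that it preserves is smaller than $Y$, so
by induction we can make the orbit of $x$ miss $Z$. The auxiliary action then pushes
the finitely many zeros of $F$ on that orbit off $Y$, without changing $F$ or $x$.

\section{Main theorem}\label{sec1}

\subsection{The setting and the statement}
We use the framework of \cite[\S1.1]{FKZ}.

\begin{nota}\label{setup}
(a) Fix a $\kk$-subalgebra $\Lambda\subseteq\cO_X(X)$, possibly not finitely
generated, for which $X\to\Spec\Lambda$ is an open embedding. Thus the local rings
of $X$ are localizations of $\Lambda$, and the elements of $\Lambda$ separate points
from closed subsets of $X$. For a closed subscheme $Y\subseteq X$, let
$I(Y)\subseteq\Lambda$ be the ideal of functions restricting to zero on $Y$.

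(b) Let $\LND_\Lambda(X)$ be the set of locally nilpotent derivations $\de$ of
$\Lambda$ whose flow $\exp(t\de)$ preserves $X$. For convenience we allow $\de=0$.
Kernels are always taken in $\Lambda$. We view $\de$ as a vector field with value
$\de_x$ at $x\in X$. Its flow is given by
\begin{equation}\label{flow}
F\circ\exp(t\de)=\sum_{j\ge0}\frac{\de^jF}{j!}\,t^j\in\Lambda[t],
\qquad F\in\Lambda .
\end{equation}
A \emph{replica} of $\de$ is a derivation $f\de$ with $f\in\ker\de$. It again lies
in $\LND_\Lambda(X)$.

(c) For $\cN\subseteq\LND_\Lambda(X)$, let $G=\langle\cN\rangle$ be the group
generated by the flows of the members of $\cN$. The conjugate of $\de$ by $g\in G$
is the derivation
\[
g_*\de\colon F\mapsto \de(F\circ g)\circ g^{-1},
\]
with flow $g\circ\exp(t\de)\circ g^{-1}$. The set $\cN$ is \emph{saturated} if it
contains all replicas and all $G$-conjugates of its members. We say that $\cN$
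\emph{spans} $T_xX$ if the vectors $\de_x$, $\de\in\cN$, do. If this holds for all
$x\in X_\reg$, then $X$ is called \emph{$G$-flexible}.

(d) For a saturated set $\cN$ and a closed subscheme $Y\subseteq X$, put
\[
\cN_Y=\{f\de:\ \de\in\cN,\ f\in I(Y)\cap\ker\de\}\subseteq\cN,
\qquad G_{\cN,Y}=\langle\cN_Y\rangle .
\]
\end{nota}

\begin{rem}\label{sat}
By \eqref{flow}, every $g\in G_{\cN,Y}$ is the identity on the scheme $Y$. The set
$\cN_Y$ is again saturated. Indeed, $g_*(f\de)=(f\circ g^{-1})\,g_*\de$, and
$\ker(f\de)=\ker\de$ whenever $f\ne0$.
\end{rem}

We can now state the main theorem of \cite{FKZ}, which is Theorem~1.6 there.

\begin{thm}\label{main}
Let $\cN\subseteq\LND_\Lambda(X)$ be saturated, and assume that $X$ is $G$-flexible
for $G=\langle\cN\rangle$. Let $Y\subseteq X$ be a closed subscheme, reduced or not,
of codimension at least $2$. Then $\cN_Y$ spans $T_xX$ for every
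$x\in X_\reg\setminus Y$; that is, $X\setminus Y$ is $G_{\cN,Y}$-flexible.
\end{thm}

\subsection{Degrees, slices, and families of automorphisms}
The material of this subsection is standard; compare \cite[Chapter~1]{Fr} and
\cite[\S1]{AFKKZ}. All derivations are taken from $\LND_\Lambda(X)$.

For $0\ne F\in\Lambda$, let $\deg_\de F$ and $\lc_\de F$ be the degree and the
leading coefficient of the polynomial \eqref{flow}. Thus
\[
\lc_\de F=\de^dF/d!\in\ker\de\setminus\{0\},\qquad\text{where } d=\deg_\de F .
\]
Since \eqref{flow} defines a homomorphism of domains $\Lambda\to\Lambda[t]$, degrees
add and leading coefficients multiply in a product. For $g$ as in
Notation~\ref{setup}(c) we have
\begin{equation}\label{conj}
\lc_{g_*\de}F=\lc_\de(F\circ g)\circ g^{-1}.
\end{equation}
A \emph{local slice} of $\de$ is an element $s\in\Lambda$ with $\deg_\de s=1$. If
$d=\deg_\de F\ge1$, then $\de^{d-1}F$ is a local slice.

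\begin{lem}\label{slice}
Let $\de\ne0$, let $s$ be a local slice of $\de$, and put $a=\de s$.
\begin{enumerate}[\rm(a)]
\item For each $h\in\Lambda$ there is $m\ge0$ with $a^mh\in(\ker\de)[s]$.
\item If $Y\subseteq X$ is a closed subset of codimension at least $2$, then some
nonzero element of $\ker\de$ vanishes on $Y$.
\item If $\de_x$ and $\p_x$ are linearly independent for some $x\in X_\reg$, then
$\ker\de\not\subseteq\ker\p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use induction on $d=\deg_\de h$: the element $a^dh-(\lc_\de h)s^d$ is zero or
has degree less than $d$.

(b) By (a), $\ker\de$ has transcendence degree at least $n-1$. So it does not
restrict injectively to any irreducible component of $Y$. Choose for each component
a nonzero element vanishing on it, and take the product.

(c) If $\ker\de\subseteq\ker\p$, then $a\p-(\p s)\de$ kills $\ker\de$ and $s$, and
so it is zero by (a). Hence $\de$ and $\p$ are linearly dependent on the dense set
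$\{a\ne0\}$. But they are independent near $x$.
\end{proof}

\begin{lem}\label{family}
Let $x\in X_\reg$, and consider a family of automorphisms
\[
g_\tau=\exp(\tau_1\p_1)\circ\dots\circ\exp(\tau_r\p_r),\qquad\tau\in\A^r .
\]
\begin{enumerate}[\rm(a)]
\item If $\p_1,\dots,\p_r$ span $T_xX$, then $\tau\mapsto g_\tau^{-1}.x$ is a
dominant morphism $\A^r\to X$. In particular, its image contains a dense open subset
of $X$.
\item If $\de_x$ lies outside a subspace $W\subseteq T_xX$, then so does
$((g_\tau)_*\de)_x$ for general $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the differential at $\tau=0$ is surjective. In (b), the vector
$((g_\tau)_*\de)_x$ depends polynomially on $\tau$ and equals $\de_x$ at $\tau=0$.
\end{proof}

\section{Resultants as invariants}\label{sec2}

\begin{lem}\label{res}
Let $Y\subseteq X$ be a closed subset, $0\ne F\in I(Y)$, $x\in X$, and
$\de\in\LND_\Lambda(X)$. Assume that $(\lc_\de F)(x)\ne0$ and that the orbit
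$\exp(\kk\de).x$ does not meet $Y$. Then there is $f\in I(Y)\cap\ker\de$ with
$f(x)\ne0$.
\end{lem}

\begin{proof}
Put $d=\deg_\de F$ and $c=\lc_\de F$. If $d=0$, take $f=F$. Let $d\ge1$. For a point
$z\in X$ with $c(z)\ne0$, let $t_1,\dots,t_d$ be the roots of
$t\mapsto F(\exp(t\de).z)$, and put $p_i(z)=\exp(t_i\de).z$. Up to order, these $d$
points depend only on the orbit of $z$.

No $p_i(x)$ lies in $Y$. Since $\kk$ is infinite, there is $H\in I(Y)$ which
vanishes at none of them. Put $e=\deg_\de H$, and let $f\in\Lambda$ be the resultant
of the polynomials $F\circ\exp(t\de)$ and $H\circ\exp(t\de)$ in $\Lambda[t]$. The
last column of their Sylvester matrix contains only zeros and the constant terms
$F$, $H$. Hence $f\in I(Y)$. The product formula for the resultant gives
\[
f(z)=c(z)^e\prod_{i=1}^dH(p_i(z))\qquad\text{whenever } c(z)\ne0 .
\]
So $f(x)\ne0$, and $f$ is constant on every orbit in the dense invariant open set
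$\{c\ne0\}$. Therefore $\de f=0$.
\end{proof}

\begin{exa}
The condition on the leading coefficient cannot be omitted. In
$\A^3=\Spec\kk[u,v,w]$, let $Y=\{uv=1,\ w=0\}$ and $\de=\p/\p v$. The orbit of the
origin misses $Y$. However, every invariant vanishing on $Y$ is divisible by $w$,
and so it vanishes at the origin.
\end{exa}

\section{Replicas and leading coefficients}\label{sec3}

The next proposition is our substitute for \cite[Proposition~4.11]{FKZ}. It assumes
flexibility at one point only, which will matter in the induction.

\begin{prop}\label{key}
Let $x\in X_\reg$, and let $\cN\subseteq\LND_\Lambda(X)$ be a saturated set which
spans $T_xX$. For every nonzero $F\in\Lambda$ and every proper subspace
$W\subset T_xX$ there is $\de\in\cN$ with
\[
\de_x\notin W\qquad\text{and}\qquad(\lc_\de F)(x)\ne0 .
\]
\end{prop}

\begin{proof}
Choose $\p_1,\dots,\p_n\in\cN$ whose values at $x$ form a basis of $T_xX$, with
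$(\p_1)_x\notin W$. Put $\p_{n+1}=\p_1$. As $n\ge2$, Lemma~\ref{slice}(c) provides
\[
P_i\in\ker\p_i\setminus\ker\p_{i+1},\qquad i=1,\dots,n .
\]
After adding constants we may assume that $P_i(x)=1$.

Extend each $\p_i$ to the domain $\Lambda[\tau]=\Lambda[\tau_1,\dots,\tau_n]$ by
$\p_i\tau_j=0$, and define degrees and leading coefficients there as before. For
positive integers $k_1,\dots,k_n$, put
\[
F_0=F,\qquad F_i=F_{i-1}\circ\exp(\tau_iP_i^{k_i}\p_i)\in\Lambda[\tau].
\]
We claim that $k_1,\dots,k_n$ can be chosen successively so that, for $0\le i\le n$,
\begin{equation}\label{mono}
\lc_{\p_{i+1}}F_i=\mu_i\,c_i,\qquad
\text{where $\mu_i$ is a monomial in $\tau$ and } c_i\in\Lambda\setminus\{0\}.
\end{equation}
For $i=0$ this holds with $\mu_0=1$. Assume it for $i-1$, and put
$e=\deg_{\p_i}F_{i-1}$. Then
\[
F_i=\sum_{j=0}^e\tau_i^{\,j}P_i^{\,jk_i}\,\frac{\p_i^jF_{i-1}}{j!}\,,
\]
and by assumption the last term equals $\tau_i^e\mu_{i-1}P_i^{ek_i}c_{i-1}$. The
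$j$-th term has $\p_{i+1}$-degree
\[
j\,k_i\deg_{\p_{i+1}}P_i+\deg_{\p_{i+1}}(\p_i^jF_{i-1}).
\]
Here $\deg_{\p_{i+1}}P_i\ge1$, and the second summand does not depend on $k_i$. So
for large $k_i$ the last term has strictly larger degree than all the others, and
\[
\lc_{\p_{i+1}}F_i=\tau_i^e\mu_{i-1}\cdot\lc_{\p_{i+1}}\bigl(P_i^{ek_i}c_{i-1}\bigr).
\]
This proves \eqref{mono}.

Now let $\tau$ be a point of $\A^n$, and put
\[
g_\tau=\exp(\tau_1P_1^{k_1}\p_1)\circ\dots\circ\exp(\tau_nP_n^{k_n}\p_n),
\qquad \de=(g_\tau)_*\p_1\in\cN .
\]
Then $F_n$ specializes to $F\circ g_\tau$. If all $\tau_i$ are nonzero, the leading
coefficient $\mu_nc_n$ stays nonzero under this specialization, and so
$\lc_{\p_1}(F\circ g_\tau)=\mu_n(\tau)\,c_n$. By \eqref{conj},
\[
(\lc_\de F)(x)=\mu_n(\tau)\;c_n(g_\tau^{-1}.x).
\]
The function $c_n$ is nonzero and independent of $\tau$, and the fields
$P_i^{k_i}\p_i$ span $T_xX$. By Lemma~\ref{family}(a), the right-hand side is
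nonzero for general $\tau$. By Lemma~\ref{family}(b), we also have $\de_x\notin W$
for general $\tau$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

In this section $\cN$ and $G$ are as in Theorem~\ref{main}.

\subsection{The case of a point}
This case is known from \cite{AFKKZ}; see also \cite[\S1.2]{FKZ}. We include a
direct argument to keep the proof self-contained.

\begin{lem}\label{point}
If $x,y\in X_\reg$ are distinct, then $\cN_{\{x\}}$ spans $T_yX$.
\end{lem}

\begin{proof}
Let $W\subset T_yX$ be a proper subspace. Choose $\de,\p\in\cN$ which are linearly
independent at $y$, with $\de_y\notin W$. Consider the subalgebra
\[
R=\{h\in\Lambda:\ h(g.x)=h(g.y)\ \text{ for all } g\in G\}.
\]
It is stable under $G$, and hence, by \eqref{flow}, under every member of $\cN$.

Suppose that $\ker\de\subseteq R$. By Lemma~\ref{slice}(c) there are
$P\in\ker\p\setminus\ker\de$ and $Q\in\ker\de\setminus\ker\p$. Since $\p$ and $P\p$
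belong to $\cN$, both $\p Q$ and $P\,\p Q$ belong to $R$. They are not both killed
by $\de$, because $\de P\cdot\p Q\ne0$. Applying a power of $\de$ to one of them, we
find a local slice $s\in R$ of $\de$. Put $a=\de s\in R$. The orbit $G.y$ is dense
by Lemma~\ref{family}(a), so $a(g.x)=a(g.y)\ne0$ for some $g\in G$. By
Lemma~\ref{slice}(a), every $h\in\Lambda$ then takes the same value at $g.x$ and at
$g.y$. This contradicts $x\ne y$.

Thus there are $f\in\ker\de$ and $g\in G$ such that $f\circ g^{-1}$ separates $x$
and $y$. As $\cN$ generates $G$, the element $g$ belongs to a family $g_\tau$ as in
Lemma~\ref{family} with all $\p_i\in\cN$. For general $\tau$, the function
$f'=f\circ g_\tau^{-1}$ separates $x$ and $y$, and $\de'=(g_\tau)_*\de\in\cN$
satisfies $\de'_y\notin W$. Since $\de'f'=0$, the derivation $(f'-f'(x))\,\de'$
belongs to $\cN_{\{x\}}$. Its value at $y$ is not in $W$.
\end{proof}

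\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $x\in X_\reg\setminus Y$. If $f\in I(Y_{\mathrm{red}})\cap\ker\de$, then
$f^m\in I(Y)\cap\ker\de$ for large $m$, and $f\de$ and $f^m\de$ span the same
subspace of $T_xX$. So we may assume that $Y$ is reduced. By Noetherian induction we
may also assume that $\cN_Z$ spans $T_xX$ for every closed subset $Z\subsetneq Y$.

Let $W\subset T_xX$ be a proper subspace. It suffices to find $\de\in\cN$ and
$0\ne F\in I(Y)$ such that
\begin{enumerate}[(i)]
\item $\de_x\notin W$;
\item $(\lc_\de F)(x)\ne0$;
\item the orbit $\exp(\kk\de).x$ does not meet $Y$.
\end{enumerate}
Indeed, Lemma~\ref{res} then gives a replica $f\de\in\cN_Y$ whose value at $x$ is
not in $W$.

Suppose first that $Y\cap X_\reg=\varnothing$; this includes the case
$Y=\varnothing$. Then (iii) holds for every $\de$, since automorphisms preserve
$X_\reg$. Proposition~\ref{key}, applied to any nonzero $F\in I(Y)$, gives (i) and
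(ii).

Otherwise, choose a smooth point $y$ of $Y$ lying in $X_\reg$. By Lemma~\ref{point}
there is $\p\in\cN_{\{x\}}$ with $\p_y\notin T_yY$. Its flow $u_t=\exp(t\p)$ fixes
$x$, and the closed set
\[
Z=\{z\in X:\ u_t.z\in Y\ \text{ for all } t\in\kk\}
\]
is contained in $Y\setminus\{y\}$. By Lemma~\ref{slice}(b) we can choose
\[
0\ne F\in I(Y)\cap\ker\p .
\]
The set $\cN_Z$ is saturated by Remark~\ref{sat}, and it spans $T_xX$ by induction.
So Proposition~\ref{key} yields $\de\in\cN_Z$ satisfying (i) and (ii). The orbit
$C=\exp(\kk\de).x$ misses $Z$, because the flow of $\de$ fixes $Z$ pointwise and
$x\notin Z$. By (ii), the set $S$ of zeros of $F$ on $C$ is finite.

We claim that $\de'=(u_t)_*\de\in\cN$ satisfies (i)--(iii) for general $t\in\kk$.
Condition (i) follows from Lemma~\ref{family}(b). Since $F\circ u_t=F$ and
$u_t.x=x$, formula \eqref{conj} gives
\[
(\lc_{\de'}F)(x)=(\lc_\de F)(x)\ne0,
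\]
which is (ii). For the same reasons, the $\de'$-orbit of $x$ is $u_t.C$, and the set
of zeros of $F$ on it is $u_t.S$. As $F$ vanishes on $Y$, we get
\[
(u_t.C)\cap Y=(u_t.S)\cap Y .
\]
A point $p\in S$ does not lie in $Z$, so $u_t.p\in Y$ for only finitely many $t$.
Since $S$ is finite, (iii) holds for general $t$.
\end{proof}

\begin{cor}\label{trans}
Under the assumptions of Theorem~\ref{main}, the group $G_{\cN,Y}$ is $m$-transitive
on $X_\reg\setminus Y$ for every $m\ge1$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{family}(a), each orbit of $G_{\cN,Y}$ in
$X_\reg\setminus Y$ contains a dense open subset of $X$. So there is only one orbit.
If $S\subset X_\reg\setminus Y$ is finite, then $Y\cup S$ still has codimension at
least $2$. Hence the subgroup $G_{\cN,Y\cup S}$ of $G_{\cN,Y}$, which fixes $S$
pointwise, is transitive on $X_\reg\setminus(Y\cup S)$. Now use induction on $m$.
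\end{proof}

Theorem~\ref{intro} follows from Theorem~\ref{main} and Corollary~\ref{trans} by
taking $\Lambda=\cO_X(X)$ and $\cN=\LND_\Lambda(X)$, so that $G=\SAut(X)$.

\end{document}
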